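# Collection without end extensions: fixed initial segments and the problems of Clote and Wilkie–Paris

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cut in a model of set theory or arithmetic satisfies a collection scheme. We study three open cases of the converse. First, we classify the countable structures that arise as the largest initial segment pointwise fixed by an automorphism of a model of MOST fixing all finite ordinals. Collection does not suffice, which answers a question of Enayat, Kaufmann and McKenzie. Second, we solve Clote's problem negatively: for every $n\ge2$, some model of $B\Sigma_n$ has no proper $\Sigma_n$-elementary end extension. Third, we show that the Wilkie–Paris end extension problem has a negative answer unless the polynomial hierarchy has a subexponential collapse.

## 1. Results

We work in ZFC. The set of standard natural numbers is $\mathbb N$.

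### 1.1 Fixed initial segments

MOST consists of Extensionality, Empty Set, Pairing, Union, Infinity, Power Set, Transitive Containment, Set Foundation, the well-ordering principle, $\Sigma_1$-Separation and $\Delta_0$-Collection. A formula is $\Delta_0^{\mathcal P}$ if all its quantifiers have the form $Qx\in y$ or $Qx\subseteq y$. Put
$$T=\mathrm{MOST}+\Delta_0^{\mathcal P}\text{-Collection}.$$
A *$\mathcal P$-extension* is an end extension that adds no subsets to old sets. It is *topless* if it is proper and has no least new ordinal.

For an automorphism $j$, let $I_{\rm fix}(j)$ consist of those $x$ such that $j$ fixes $\mathrm{TC}(\{x\})$ pointwise. Let $\mathcal C$ be the class of structures $I_{\rm fix}(j)$, where $j$ is a nontrivial automorphism of a model of MOST that fixes every finite ordinal.

Enayat, Kaufmann and McKenzie [EKM] proved that the theory of $\mathcal C$ is $T$. They showed that a countable model of $T$ belongs to $\mathcal C$ if it is transitive, is recursively saturated, or satisfies ZFC. Their Question 5.1 asks whether every countable model of $T$ belongs to $\mathcal C$.

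McKenzie and Enayat [ME] proved this for models satisfying $\Sigma_1^{\mathcal P}$-Foundation, which include the $\omega$-standard ones. Their Question 5.11 asks whether every countable $\omega$-nonstandard model of $T$ has a topless $\mathcal P$-extension satisfying $T$.

For an infinite cardinal $\kappa$, write $H(\kappa)=\{x:|\mathrm{TC}(\{x\})|\le\kappa\}$. Let $\Lambda_k$ be the set of sentences $\varphi$ for which "$\forall\kappa\,(H(\kappa)\models\varphi)$" has a MOST-proof with Gödel number less than $k$. Define the $\Pi_1^{\mathcal P}$ formula
$$\mathrm{Rfn}(k):\qquad \forall\kappa\ \big(H(\kappa)\models\Lambda_k\big).$$
MOST proves $\mathrm{Rfn}(k)$ for each standard $k$.

**Theorem A.**

1. Some countable $\omega$-nonstandard model of $T$ has no proper $\mathcal P$-extension satisfying MOST. Both questions above therefore have negative answers.
2. For a countable structure $I$, the following are equivalent.
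   - (a) $I\in\mathcal C$.
   - (b) $I\models\mathrm{MOST}$, and $I$ has a topless $\mathcal P$-extension satisfying MOST.
   - (c) $I\models T$, and $I$ has a topless $\mathcal P$-extension satisfying $T$.
   - (d) $I\models T$, and either $I$ is $\omega$-standard or $I\models\mathrm{Rfn}(k)$ for some nonstandard $k\in\omega^I$.

Thus a countable model of $T$ lies outside $\mathcal C$ exactly when the formula Rfn defines $\mathbb N$ as a proper cut. Each of the previously known sufficient conditions rules this out.

### 1.2 Clote's problem

Let $M\models I\Delta_0$. A *$1$-extension* of $M$ is a proper end extension satisfying $I\Delta_0$. For $n\ge2$, an *$n$-extension* is a proper $\Sigma_n$-elementary end extension. As usual, $B\Sigma_n$ includes $I\Delta_0$.

A model with an $n$-extension satisfies $B\Sigma_n$. For countable models the converse is due to Paris and Kirby [PK] when $n\ge2$, and to Wilkie and Paris [WP] when $n=1$ and exponentiation is total.

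Every model of $I\Sigma_n$, of any cardinality, has an $n$-extension. This is due to Clote [Cl] for $n\ge2$; see [DP] for $n=1$. Clote's problem asks whether $B\Sigma_n$ suffices in every cardinality. See [CD] for a partial solution.

**Theorem B.** Let $n\ge1$. Every countable model of $B\Sigma_n+\exp+\neg I\Sigma_n$ has an elementary extension of cardinality $\aleph_1$ with no $n$-extension.

Such countable models exist [PK]. Together with the results just quoted, this gives the exact hierarchical form of the MacDowell–Specker theorem.

**Corollary.** Let $S$ be a complete consistent extension of $I\Delta_0+\exp$. Every model of $S$ has an $n$-extension if and only if $S\vdash I\Sigma_n$.

Enayat [En] proved that every countable model of $B\Sigma_1+\exp$ is the largest initial segment fixed by a nontrivial automorphism of a model of $I\Delta_0$. That theorem motivated [EKM]. By Theorem B, its countability hypothesis cannot be removed.

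### 1.3 The Wilkie–Paris problem

The end extension problem asks whether every countable model of $B\Sigma_1$ has a $1$-extension. Wilkie and Paris [WP] constructed a counterexample assuming that $I\Delta_0$ proves the collapse of the $\Delta_0$ hierarchy, an assumption generally expected to be false. Adamowicz [Ad] obtained a counterexample to a variant in which the extension must satisfy a stronger theory.

We obtain a counterexample from a *non-collapse* assumption. A *$\Sigma_m$-circuit* is a Boolean circuit with oracle gates for $\Sigma_m$-SAT.

**(H)** For every $m$ there are $L\in\mathrm{PH}$ and $\varepsilon>0$ such that, for all sufficiently large $n$, no $\Sigma_m$-circuit of size at most $2^{n^\varepsilon}$ decides $L$ on inputs of length $n$.

**Theorem C.** Assume (H). There is a countable model of $B\Sigma_1+\Omega_1$, satisfying all true $\Pi_1$ sentences, that has no proper end extension satisfying $I\Delta_0$.

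Theorems A and B are unconditional. Hypothesis (H) is a quantitative, nonuniform version of the conjecture that the polynomial hierarchy is infinite, and it is unproved. So Theorem C does not settle the Wilkie–Paris problem outright. It shows that a positive answer would give every language in PH subexponential circuits over one fixed level of the hierarchy, on infinitely many input lengths.

## 2. Proof of Theorem A

### 2.1 Preliminaries

"Cardinal" means infinite cardinal. $\mathrm{ZFC}^-$ is ZFC without Power Set, formulated with Collection and the well-ordering principle. Mac is MOST with Collection omitted and Separation restricted to $\Delta_0$ formulas. We use the following standard facts; see [Ma], [EKM, §§2–3] and [ME, §2].

**(S1)** MOST is equivalent to Mac plus Axiom H, which says that for every $u$ some transitive set includes all transitive sets of size at most $|u|$. MOST proves $\Delta_0^{\mathcal P}$-Separation and the Mostowski collapse lemma. The relations $X=H(\kappa)$ and $\lambda=2^\kappa$ are $\Sigma_1^{\mathcal P}$. The theory $T$ proves $\Sigma_1^{\mathcal P}$-Collection.

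**(S2)** Both MOST and $\mathrm{ZFC}^-$ prove the completeness and downward Löwenheim–Skolem theorems. Both prove that if $\mathcal P(\kappa)$ exists, then $H(\kappa)$ is a set of size $2^\kappa$ and is a model of $\mathrm{ZFC}^-$.

**(S3)** Let $I\models\mathrm{MOST}$, and let $K$ be a $\mathcal P$-extension satisfying MOST or $\mathrm{ZFC}^-$. Then $\Delta_0^{\mathcal P}$ formulas, arithmetic, being a cardinal, and satisfaction in set structures are absolute. For $\kappa\in I$, the two models have the same $2^\kappa$ and $H(\kappa)$. Indeed, a member of $H(\kappa)^K$ is coded by a well-founded relation on a subset of $\kappa$, and this relation and its collapse lie in $I$. In particular, if $x$ is new, then $|\mathrm{TC}(\{x\})|$ is new.

A *cut* in the natural numbers of a model is a nonempty initial segment closed under successor.

**Lemma 1.** Let $K$ satisfy MOST or $\mathrm{ZFC}^-$. Let $c\in\omega^K$, and let $(\kappa_i)_{i\le c}\in K$ be a sequence of cardinals with $\kappa_{i+1}=2^{\kappa_i}$. If $J$ is a cut below $c$, then
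$$K_J=\bigcup_{i\in J}H(\kappa_i)^K$$
is a model of $T$, and $K$ is a $\mathcal P$-extension of it.

*Proof.* The union is transitive and closed under subsets, and $H(\kappa_i)\in H(\kappa_{i+1})$. The axioms of Mac and Axiom H follow directly.

Suppose $K_J\models\forall x\in a\,\exists y\,\varphi(x,y)$, where $\varphi$ is $\Delta_0^{\mathcal P}$ and $a\ne\emptyset$. For each $x\in a$, the least $i<c$ such that $H(\kappa_i)$ contains a witness belongs to $J$. These indices form a bounded set of natural numbers in $K$. Its maximum $m$ belongs to $J$, and $H(\kappa_m)$ collects the witnesses. ∎

### 2.2 The counterexample

Say that "$\beth_m$ exists" if there is a sequence $(\kappa_i)_{i\le m}$ such that $\kappa_0=\omega$ and, for $i<m$, the set $\mathcal P(\kappa_i)$ exists and has cardinality $\kappa_{i+1}$. Put
$$W_m=\mathrm{ZFC}^-+\{\beth_i\text{ exists}:i\le m\},\qquad W=\bigcup_m W_m .$$
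By (S2), applied to $H(\beth_m)$, both MOST and $\mathrm{ZFC}^-$ prove
$$\forall m\in\omega\ \big(\beth_{m+1}\text{ exists}\to\mathrm{Con}(W_m)\big).\tag{1}$$

The theory $W$ is consistent and recursively axiomatized. By Gödel's second incompleteness theorem there is a countable $B\models W+\neg\mathrm{Con}(W)$. In $B$, let $c$ be least such that $W_c$ is inconsistent. By (1), $c$ is nonstandard.

By the completeness theorem, $B$ contains a model $K$ of $W_{c-1}$. Externally, $K$ is a countable model of $\mathrm{ZFC}^-$. Evaluation of numerals identifies $\omega^B$ with an initial segment of $\omega^K$. Since inconsistency is a $\Sigma_1$ property,
$$K\models\beth_{c-1}\text{ exists}\ \wedge\ \neg\mathrm{Con}(W_c).$$
Apply Lemma 1 to $(\beth_i)_{i\le c-1}$ and the cut
$$J=\{m\in\omega^K: m+n<c\text{ for every }n\in\mathbb N\}.$$
We obtain a countable $\omega$-nonstandard model $I=K_J$ of $T$.

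Suppose $N\models\mathrm{MOST}$ is a proper $\mathcal P$-extension of $I$. By (S3), $N$ has a new cardinal $\lambda$, which lies above all ordinals of $I$. The collection
$$X=\{m\in\omega:\beth_m\text{ exists and }\beth_m\le\lambda\}$$
is a set in $N$, because its quantifiers can be bounded by $H(2^\lambda)$. It is an initial segment of $\omega$ and includes $J$. It cannot equal $J$, since $\omega\setminus J$ has no least element. Hence $c-n\in X$ for some standard $n$.

Applying Power Set $n+1$ times shows that $\beth_{c+1}$ exists in $N$. By (1), $N\models\mathrm{Con}(W_c)$. But $N$, $I$ and $K$ have the same arithmetic. This contradiction proves Theorem A(1). ∎

### 2.3 Extensions satisfying $\mathrm{ZFC}^-$

Once Power Set is dropped from the extension, there is no obstruction. The proof is an omitting types construction in the tradition of Keisler–Morley and Friedman.

**Lemma 2.** Every countable $I\models T$ has a countable topless $\mathcal P$-extension $K\models\mathrm{ZFC}^-$.

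*Proof.* Inside $I$, a *$\kappa$-model* is a set structure $(A,E)\models\mathrm{ZFC}^-$ with $H(\kappa)\subseteq A$ such that, for every $a\in H(\kappa)$:

- the $E$-members of $a$ are exactly its members;
- every element that $(A,E)$ regards as a subset of $a$ belongs to $H(\kappa)$.

The structure $(H(\kappa),\in)$ is a $\kappa$-model. If $\lambda\ge\kappa$, every $\lambda$-model is a $\kappa$-model.

Externally, add to the language names for the elements of $I$ and countably many Henkin constants. A *condition* $p$ is a finite set of sentences together with a finite set of *marked* Henkin constants. Consider only cardinals $\kappa\in I$ for which $H(\kappa)$ contains all elements named in $p$. Such a $\kappa$ *realizes* $p$ if, in $I$, some $\kappa$-model has an interpretation of the constants that satisfies $p$ and places the marked constants outside $H(\kappa)$. Otherwise $p$ *fails at* $\kappa$.

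Failure persists to larger cardinals. Call $p$ *good* if it never fails.

Failure is $\Sigma_1^{\mathcal P}$ in $\kappa$ and the named elements. Indeed, by Löwenheim–Skolem it suffices to consider $\kappa$-models of size $2^\kappa$. After renaming the elements outside $H(\kappa)$, such a model and its satisfaction relation belong to $H(2^\kappa)$. Thus failure is a bounded statement about $H(\kappa)$ and $H(2^\kappa)$.

Every good $p$ has the following extension properties.

(i) *For each sentence $\varphi$, one of $p+\varphi$ and $p+\neg\varphi$ is good.* Otherwise both fail at a common cardinal, and so does $p$.

(ii) *If $\exists x\,\varphi(x)\in p$, then $p+\varphi(d)$ is good for a fresh constant $d$.* This is immediate.

(iii) *For each Henkin constant $d$, either marking $d$ gives a good condition, or $p+(d=b)$ is good for some $b\in I$.* Suppose that the marked condition fails at $\kappa$, and that no $p+(d=b)$ with $b\in H(\kappa)$ is good. By $\Sigma_1^{\mathcal P}$-Collection, all the latter conditions fail at one $\lambda\ge\kappa$. Take a $\lambda$-model realizing $p$. It also realizes $p$ at $\kappa$, so it interprets $d$ as some $b\in H(\kappa)$. This contradicts the choice of $\lambda$.

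(iv) *If $d$ is marked and $p$ contains "$d$ is an ordinal", then adding $e\in d$, with $e$ fresh and marked, gives a good condition.* Given $\kappa$, take a $\kappa^+$-model realizing $p$. Its ordinal $d$ lies outside $H(\kappa^+)$ and therefore above $\kappa^+$. Interpret $e$ as $\kappa^+$, which lies outside $H(\kappa)$.

Start with the condition "$d_0$ is an ordinal", with $d_0$ marked. It is good, as witnessed by $H(\kappa^+)$ and $\kappa^+$. Since $I$ is countable, there is an increasing sequence of good conditions meeting every instance of (i)–(iv). Its union is a complete consistent Henkin theory. Let $K$ be the term model.

A sentence true in all $\kappa$-models for sufficiently large $\kappa$ belongs to this theory. Hence $K$ satisfies $\mathrm{ZFC}^-$, contains $I$, and satisfies $\forall x\subseteq a\ (x\in\mathcal P(a)^I)$ for each $a\in I$.

A marked constant can neither equal nor belong to an element of $I$. By (iii), every unmarked constant denotes an element of $I$. So $K$ is a proper $\mathcal P$-extension of $I$. By (iv) it is topless. ∎

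### 2.4 The classification

We use the following published results.

- If $I\in\mathcal C$, then (b) holds [EKM, Theorem 3.4].
- If (b) holds, then $I\models T$ [EKM, Lemma 3.3].
- If $I\models\mathrm{MOST}$ has a countable topless $\mathcal P$-extension satisfying $T$, then $I\in\mathcal C$ [EKM, Corollary 4.2].
- Every countable $\omega$-standard model of $T$ satisfies (c) [ME, Corollary 3.12 and Theorem 5.9].

The first is (a)⇒(b). The third gives (c)⇒(a), after applying Löwenheim–Skolem to the extension with a predicate for $I$.

**(b)⇒(d).** We know that $I\models T$. Suppose $I$ is $\omega$-nonstandard. Let $N$ be the extension and let $\lambda\in N$ be a new cardinal. The set
$$\{k\in\omega: H(\kappa)\models\Lambda_k\text{ for all }\kappa\le\lambda\}$$
exists in $N$, since its quantifiers can be bounded by $H(2^\lambda)$. It contains every standard $k$, and hence some nonstandard $k$. By (S3), $I\models\mathrm{Rfn}(k)$.

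**(d)⇒(c).** Only the $\omega$-nonstandard case remains. Fix a nonstandard $k$ with $I\models\mathrm{Rfn}(k)$, and take $K$ from Lemma 2.

In $K$, every old cardinal $\kappa$ has the property "$H(\kappa)$ is a set and satisfies $\Lambda_k$". The least counterexample, if there is one, is new. By toplessness and (S3), there is a new cardinal below every new ordinal. So some new cardinal $\mu$ has the property.

Let $A$ be $H(\mu)^K$, viewed externally. It is a countable topless $\mathcal P$-extension of $I$, and it satisfies $\Lambda=\bigcup_{m\in\mathbb N}\Lambda_m$. It is recursively saturated by overspill, because its satisfaction relation belongs to the $\omega$-nonstandard model $K$.

*Claim.* If $A\models\varphi$, then $T+\exists\kappa\,(H(\kappa)\models\varphi)$ is consistent.

Since $\neg\varphi\notin\Lambda$, the statement $\exists\kappa\,(H(\kappa)\models\varphi)$ is consistent with MOST. By compactness, some model of MOST contains such a $\kappa$ together with a sequence $\kappa_0=\kappa$, $\kappa_{i+1}=2^{\kappa_i}$ of nonstandard finite length. Lemma 1 with $J=\mathbb N$ proves the claim.

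Now consider the recursive theory, in the language $\{\in,E,f,\kappa\}$, which says that the universe with the relation $E$ satisfies $T$, and that $f$ is an isomorphism from the universe with the relation $\in$ onto $H(\kappa)$ as computed using $E$.

This theory is consistent with $\mathrm{Th}(A)$. For a single sentence of $\mathrm{Th}(A)$, take a countable model given by the claim and a bijection between that model and its $H(\kappa)$. Then apply compactness.

By the resplendence theorem of Barwise–Schlipf and Ressayre [BS], a countable recursively saturated structure expands to a model of any recursive theory consistent with its own theory. Hence there is $N\models T$ with $H(\kappa)^N\cong A$. Identify these two structures. Then $N$ is a $\mathcal P$-extension of $A$, and therefore a topless $\mathcal P$-extension of $I$. ∎

## 3. Proof of Theorem B

Code the binary strings of length $x$ by the numbers in $[2^x,2^{x+1})$. A *branch* in a model $M$ is a subset of $M$ that is linearly ordered by the initial segment relation $\subseteq$ and contains one string of each length in $M$. "Definable" allows parameters.

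We use the following special case of a theorem proved by Keisler [Ke] under $\diamondsuit$ and by Shelah [Sh] in ZFC.

**Tree theorem.** Every countable model of $I\Delta_0+\exp$ has an elementary extension of cardinality $\aleph_1$ in which every branch is definable.

It therefore suffices to prove the following, for models of any cardinality.

**Proposition 3.** If $M\models B\Sigma_n+\exp+\neg I\Sigma_n$ has an $n$-extension, then $M$ has an undefinable branch.

We construct a $\Pi_n$ tree with no definable branch and show that an $n$-extension supplies a branch. The back-and-forth idea comes from Kossak [Ko]. The failure of the low basis theorem under negated induction was discovered by Fiori-Carones, Kołodziejczyk, Wong and Yokoyama [FKWY]. We give a direct counting proof of the form we need.

Fix $M\models B\Sigma_n+\exp+\neg I\Sigma_n$. In $M$, the classes $\Sigma_n$ and $\Pi_n$ are closed under bounded quantification, and bounded $\Delta_n$ sets are coded [HP]. Finite counting arguments therefore apply to such sets.

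There are a proper cut $J$, an element $b>J$, and an increasing cofinal sequence $(a_i)_{i\in J}$ with $\Sigma_n$ graph. To see this, let induction fail for $\exists y\,\theta(x,y)$, where $\theta\in\Pi_{n-1}$. Put $J=\{i:\forall x\le i\,\exists y\,\theta\}$ and
$$a_i=i+\min\{w:\forall x\le i\ \exists y\le w\ \theta(x,y)\}.$$
If the $a_i$ were bounded, the proper cut $J$ would be coded, which is impossible. Each initial part $(a_j)_{j\le i}$ is coded, and being its code is a $\Sigma_n$ relation.

### 3.1 Definable branches are sparse

Treat $+$ and $\times$ as relations. Let $i\in J$, and let $\bar u,\bar v$ be tuples of the same standard length with entries at most $a_i$. For standard $r$ define:

- $\bar u\equiv_{0,i}\bar v$ if the tuples satisfy the same atomic formulas, and $u_l\le a_j\leftrightarrow v_l\le a_j$ for every coordinate $l$ and every $j\le i$.
- $\bar u\equiv_{r+1,i}\bar v$ if $\bar u\equiv_{0,i}\bar v$, for every $u\le a_i$ there is $v\le a_i$ with $\bar uu\equiv_{r,i}\bar vv$, and symmetrically.

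For fixed $r$, this equivalence relation is elementary recursive in the code of $(a_j)_{j\le i}$. So both equivalence and inequivalence at an index $i\in J$ are $\Sigma_n$. We need two further properties.

**Monotonicity.** If $j\le i$, all entries are at most $a_j$, and $\bar u\equiv_{r,i}\bar v$, then $\bar u\equiv_{r,j}\bar v$. This follows by induction on $r$, since a response to an element $\le a_j$ is itself $\le a_j$.

**Counting.** The number of $\equiv_{r,i}$-classes of $k$-tuples has a bound $B_{r,k}\in M$ independent of $i$. Take $B_{0,k}=C_kb^k$ for a suitable standard $C_k$, and $B_{r+1,k}=B_{0,k}\,2^{B_{r,k+1}}$.

Write $\bar u\equiv_r\bar v$ if $\bar u\equiv_{r,i}\bar v$ whenever $a_i$ bounds all the entries.

**Lemma 4.** If $\bar u\equiv_r\bar v$, then $\bar u$ and $\bar v$ satisfy the same formulas of quantifier rank at most $r$ in $M$.

*Proof.* It suffices to show that if $\bar u\equiv_{r+1}\bar v$ and $u\in M$, then $\bar uu\equiv_r\bar vv$ for some $v$. Choose $a_j$ bounding $\bar u,\bar v,u$, and suppose that no $v\le a_j$ works.

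Each such $v$ fails at some index. By $B\Sigma_n$, cofinality of the sequence and monotonicity, they all fail at a single $i\in J$ with $i\ge j$. But $\bar u\equiv_{r+1,i}\bar v$ provides a response to $u$ at $i$, and this response is at most $a_j$. This is a contradiction. ∎

**Lemma 5.** For every definable branch $G$ there are a $\Sigma_n$ set $V\supseteq G$ and $B\in M$ such that every coded subset of $V$ consisting of strings of one length has at most $B$ elements.

*Proof.* Let $G$ be defined from the parameter $p$ by a formula of quantifier rank $r$. Call $\sigma$ *isolated at $i$* if $a_i$ bounds $p$ and all strings of length $|\sigma|$, and $(p,\sigma)\not\equiv_{r,i}(p,\tau)$ for every other string $\tau$ of that length. By monotonicity, isolation persists as $i$ increases. Let $V$ be the $\Sigma_n$ set of strings isolated at some $i\in J$.

Let $\sigma\in G$. By Lemma 4, each other string of its length is distinguished from $\sigma$ at some index. By $B\Sigma_n$, one index works for all of them. So $\sigma\in V$.

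If $F\subseteq V$ is a coded set of strings of one length, $B\Sigma_n$ gives an index at which all its members are isolated. They lie in distinct classes there, so $|F|\le B_{r,2}$. ∎

### 3.2 A tree with no definable branch

**Lemma 6.** There is a $\Pi_n$ tree $U$ in $M$ that has nodes of every length and no definable branch.

*Proof.* Let $\exists y\,\theta(e,\sigma,y)$ be a universal $\Sigma_n$ formula, with $\theta\in\Pi_{n-1}$. Put
$$V_{e,s}=\{\sigma:\exists y\le s\ \theta(e,\sigma,y)\}.$$
A string $\sigma$ of length $x\ge10$ is *rejected at stage $s$* if, for some $e<x$, we have $\sigma\in V_{e,s}$ and $V_{e,s}$ contains at most $x$ strings of length $x$. This relation is $\Delta_n$. Let $U$ consist of the strings with no initial segment that is ever rejected. Then $U$ is a $\Pi_n$ tree.

Fix a stage $s$. The strings of length $x$ rejected up to stage $s$ on account of a given $e$ all belong to $V_{e,s'}$, where $s'\le s$ is the last stage at which such a rejection occurs. There are thus at most $x$ of them for each $e$, and at most $x^2$ in all. Since
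$$\sum_{x\ge10}x^22^{-x}=\frac{123}{512}<1,$$
there is a string of each length with no initial segment rejected up to stage $s$.

If $U$ had no node of some length, $B\Sigma_n$ would bound the stages needed to remove all strings of that length. Hence $U$ has nodes of every length.

Let $G$ be a definable branch. Take $V$ and $B$ from Lemma 5, and let $e$ be an index for $V$. If $x>\max(e,B,10)$, the member of $G$ of length $x$ is rejected as soon as it appears in some $V_{e,s}$. So $G\not\subseteq U$. ∎

*Proof of Proposition 3.* Let $K$ be an $n$-extension of $M$. Write $U$ in $M$ as $\{\tau:\forall s\,\chi(\tau,s)\}$, with $\chi\in\Sigma_{n-1}$. We find $\sigma,z\in K$, with $|\sigma|$ and $z$ above $M$, such that
$$K\models\forall\tau\subseteq\sigma\ \forall s\le z\ \chi(\tau,s).\tag{2}$$

Suppose $n=1$. For every positive $z\in M$ there is $\sigma\in U$ with $z\le\sigma<4z$, and it satisfies (2). By $\Delta_0$-overspill, some $z>M$ has a $\sigma$ in this range satisfying (2). Since $M\models\exp$, we also have $|\sigma|>M$.

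Suppose $n\ge2$. Then $K\models I\Delta_0+\exp$ by elementarity. In $M$, the formula in (2) is equivalent to a $\Sigma_{n-1}$ formula $\eta(\sigma,z)$. The statements
$$\forall z\,\exists\sigma\,\big(|\sigma|=z\wedge\eta(\sigma,z)\big),$$
$$\forall\sigma,z,\tau,s\ \big(\eta(\sigma,z)\wedge\tau\subseteq\sigma\wedge s\le z\to\chi(\tau,s)\big)$$
are $\Pi_n$ and true in $M$, so they hold in $K$. Apply them to any $z>M$.

In both cases, the initial segments of $\sigma$ whose lengths lie in $M$ belong to $M$. By (2) and absoluteness of $\chi$, they form a branch through $U$. By Lemma 6, this branch is undefinable. ∎

Theorem B follows from Proposition 3 and the tree theorem.

## 4. Proof of Theorem C

We build a model containing a coded list of bounded statements. Every statement with a standard index is true. For a nonstandard index, the model can run a truth-evaluation procedure, and the result is "false". Any proper end extension could run the procedure for some standard indices as well, and underspill then gives a contradiction.

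We use two standard facts.

**(B1)** (Lessan, Paris–Dimitracopoulos; see [HP, §V.5].) There is a $\Delta_0$ formula $\Gamma(e,u,z)$ such that, for every $\Delta_0$ formula $\varphi(u)$, there is $C\in\mathbb N$ with
$$I\Delta_0\vdash z\ge2^{(u+2)^C}\to\big(\Gamma(\ulcorner\varphi\urcorner,u,z)\leftrightarrow\varphi(u)\big).$$

**(B2)** For every $L\in\mathrm{PH}$ there are a $\Delta_0$ formula $\varphi$ and a polynomial-time map $x\mapsto u(x)$ such that $x\in L\iff\varphi(u(x))$. This follows by padding from the equality of $\Delta_0$ and the linear time hierarchy [Wr].

An optimality assumption about the bound in (B1) was used in [AKP] for a different purpose, namely to make $B\Sigma_1$ fail without exponentiation.

### 4.1 Indistinguishable instances

The next lemma is the minimax argument familiar from hard-core distributions [Im]. Write $\mu(D)$ for the probability that a circuit $D$ accepts a sample from $\mu$.

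**Lemma 7.** Assume (H), and fix $m$. There are $L\in\mathrm{PH}$ and $\eta>0$ such that, for all large $n$, there are rational probability distributions $\mu^0$ on $\{0,1\}^n\setminus L$ and $\mu^1$ on $\{0,1\}^n\cap L$ with
$$|\mu^1(D)-\mu^0(D)|\le 1/n$$
for every $\Sigma_m$-circuit $D$ of size at most $2^{n^\eta}$.

*Proof.* Take $L,\varepsilon$ from (H) and put $\eta=\varepsilon/2$. For large $n$, both sets of inputs are nonempty. Consider the following finite zero-sum game. One player chooses $x^0\notin L$ and $x^1\in L$ of length $n$. The other chooses $D$, a circuit of the stated size or the negation of one, and receives $D(x^1)-D(x^0)$.

Suppose the value exceeds $1/n$. Then some distribution on circuits has acceptance probabilities $q(x)$ with $q(x^1)-q(x^0)>1/n$ for all such pairs. By Hoeffding's inequality and a union bound, the average of some $O(n^3)$ circuits approximates $q$ within $1/(3n)$ on every input. Comparing this average with a threshold decides $L$ in size $n^{O(1)}2^{n^\eta}<2^{n^\varepsilon}$, contrary to (H).

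So the value is at most $1/n$. Take the marginals of a rational optimal strategy for the first player. ∎

Work in an ultrapower ${}^*\mathbb N$ by a nonprincipal ultrafilter on $\mathbb N$. It is $\aleph_1$-saturated, and the preceding facts transfer to it. Fix a nonstandard $t$ and put
$$c(d)=2^{2^{\lfloor t^{1/d}\rfloor}}\quad(d\ge1),\qquad M=\{y: y<c(d)\text{ for all standard }d\ge1\}.$$
Then $M$ is a proper cut closed under $y\mapsto y^{\lceil\log y\rceil}$. So it satisfies $B\Sigma_1+\Omega_1$ and all true $\Pi_1$ sentences. It contains $2^{t^2}$, and it contains $c(\ell)$ for every nonstandard $\ell$.

For each standard $k\ge1$, make the following choices.

1. Apply Lemma 7 with $m=k+1$, obtaining $L_k$ and $\eta_k$. Take $\varphi_k$ and a map $x\mapsto u(x)$ from (B2), and $C_k$ from (B1).
2. Choose a standard $g_k$ so large that, for every $x$ of length $n_k=\lfloor t^{1/g_k}\rfloor$,
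$$(u(x)+2)^{C_k}\le2^{\lfloor t^{1/k}\rfloor}\quad\text{and}\quad\langle\ulcorner\varphi_k\urcorner,u(x)\rangle<2^t.$$
This is possible because the length of $u(x)$ is polynomial in $n_k$.
3. Choose a standard $d_k$ with $2/d_k<\eta_k/g_k$.
4. Let $\nu_k^0,\nu_k^1$ be the images, under $x\mapsto\langle\ulcorner\varphi_k\urcorner,u(x)\rangle$, of the distributions of Lemma 7 at length $n_k$.

By (B1), $\nu_k^0$ is supported on pairs $\langle e,u\rangle$ with $\neg\Gamma(e,u,c(k))$. By saturation and overspill, our sequence extends to an internal sequence $(\nu_i^0,\nu_i^1)_{1\le i\le h}$ of distributions on $[0,2^t)$, for some nonstandard $h\le t$, such that every $\nu_i^0$ is supported on pairs with $\neg\Gamma(e,u,c(i))$.

Regard each $w<2^{th}$ as a list of $h$ digits in base $2^t$, and write its $i$th digit as $\langle e_i(w),u_i(w)\rangle$. All these $w$ belong to $M$. Let $P_k$ be the distribution of $w$ in which the digits are independent, and digit $i$ has distribution $\nu_i^1$ for $i<k$ and $\nu_i^0$ for $i\ge k$.

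For standard $d$, let $A_d$ be the structure on $[0,c(d)]$ with $<$, the graphs of $+$ and $\times$, and constants for $0,1,t,h$ and all $c(d')$ with $d'\ge d$ standard. Let $F_0$ be the class of quantifier-free formulas. Let $F_{r+1}$ consist of the Boolean combinations of formulas $\exists\bar y\,\psi$ with $\psi\in F_r$.

**Lemma 8.** For each standard $\psi(w)\in F_{k+1}$, the probabilities of $A_{d_k}\models\psi(w)$ under $P_k$ and $P_{k+1}$ differ by an infinitesimal.

*Proof.* The distributions differ only in digit $k$. Fix the other digits, and let digit $k$ be obtained from $x\in\{0,1\}^{n_k}$ as in step 4.

The formula $\psi$ is a Boolean combination of formulas with at most $k+1$ quantifier blocks. Their variables have $O(\log c(d_k))$ bits, and their matrices are decidable in polynomial time. Hardwire the constants and the other digits. The truth value of $\psi$ is then computed from $x$ by a $\Sigma_{k+1}$-circuit of size
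$$(\log c(d_k))^{O(1)}\le2^{t^{2/d_k}}\le2^{n_k^{\eta_k}}.$$
By Lemma 7, the two conditional probabilities differ by at most $1/n_k$. Now average over the other digits. ∎

**Lemma 9.** There are $w_1,w_2,\ldots$ such that $w_k$ lies in the support of $P_k$, and $w_k$ and $w_{k+1}$ have the same $F_{k+1}$-type in $A_{d_k}$.

*Proof.* Let $\mathcal B$ be the countable Boolean algebra of internal subsets of $[0,2^{th})$ generated by the supports of the $P_k$ and the sets defined in the structures $A_d$ without further parameters. We choose $w_k$ outside every member of $\mathcal B$ of infinitesimal $P_k$-measure. This puts $w_k$ in the support of $P_k$. Saturation gives $w_1$.

Given $w_k$, each $F_{k+1}$ formula true of it in $A_{d_k}$ defines a set of non-infinitesimal $P_k$-measure. By Lemma 8, that set also has non-infinitesimal $P_{k+1}$-measure. These sets are closed under finite intersections. Together with the complements of the $P_{k+1}$-infinitesimal members of $\mathcal B$, they therefore have the finite intersection property.

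Saturation gives $w_{k+1}$ in all of these sets. The two types agree because $F_{k+1}$ is closed under negation. ∎

### 4.2 The limit model

We first observe that *tuples from $M$ with the same $F_r$-type in $A_d$ have the same $F_r$-type in $M$*, where $M$ carries the relational language of arithmetic.

This is proved by induction on $r$. Suppose $\bar u,\bar v$ have the same $F_{r+1}$-type in $A_d$, and let $\bar y\in M$. Saturation gives $\bar y'$ such that $\bar u\bar y$ and $\bar v\bar y'$ have the same $F_r$-type in $A_d$. The atomic formulas $y<c(d')$ ensure that $\bar y'\in M$, so the induction hypothesis applies.

We now construct countable models $M_k\prec M$ containing $t,h,w_k$, and embeddings $f_k:M_k\to M_{k+1}$. Choose any such $M_1$.

Given $M_k$, enumerate it as $y_0,y_1,\ldots$. Consider all formulas $\psi(w_{k+1},v_0,\ldots,v_j)$ such that $\psi\in F_k$ and $A_{d_k}\models\psi(w_k,y_0,\ldots,y_j)$. By Lemma 9 they are finitely satisfiable in $A_{d_k}$. By saturation they have a simultaneous realization $(y'_j)$. Put $f_k(y_j)=y'_j$.

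The map $f_k$ takes values in $M$, fixes $t$ and $h$, and sends $w_k$ to $w_{k+1}$. By the observation, it preserves $F_k$ formulas evaluated in $M$. Let $M_{k+1}\prec M$ be countable and contain its range.

Let $M_\infty$ be the direct limit, and let $w$ be the common image of the $w_k$. The usual elementary chain argument shows that $M_k\to M_\infty$ preserves $F_k$ formulas. Thus a formula holds in $M_\infty$ exactly when it holds of the corresponding elements of $M_k$ for all large $k$. In particular $M_\infty\equiv M$, so $M_\infty$ satisfies the theory required in Theorem C.

Since $w_k$ lies in the support of $P_k$, the following hold in $M_\infty$.

**(α)** For every standard $i\ge1$,
$$e_i(w)=\ulcorner\varphi_i\urcorner,\qquad\varphi_i(u_i(w)),\qquad(u_i(w)+2)^{C_i}\le2^{\lfloor t^{1/i}\rfloor}.$$
Indeed, these statements hold of $w_k$ for all $k>i$.

**(β)** For every nonstandard $\ell\le h$, the number $c(\ell)$ exists and $\neg\Gamma(e_\ell(w),u_\ell(w),c(\ell))$. Indeed, the embeddings fix standard numbers, so $\ell$ has a nonstandard preimage in every sufficiently late $M_k$. The statement holds of that preimage and $w_k$.

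Suppose that $K\models I\Delta_0$ is a proper end extension of $M_\infty$, and take $z\in K\setminus M_\infty$. The formula
$$\exists y\le z\ \big(y=c(\ell)\wedge\neg\Gamma(e_\ell(w),u_\ell(w),y)\big)$$
is $\Delta_0$, because the graph of exponentiation is $\Delta_0$. By (β), it holds in $K$ for every nonstandard $\ell\le h$. Its least positive solution is therefore a standard number $i$.

So $c(i)$ exists in $K$, and by (α) it is at least $2^{(u_i(w)+2)^{C_i}}$. By (B1), $K\models\neg\varphi_i(u_i(w))$. But (α) gives $M_\infty\models\varphi_i(u_i(w))$, and bounded formulas are absolute in end extensions. This contradiction proves Theorem C. ∎
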